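\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{A short proof of the H\"older continuity\\ of normal cycles of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\Kn}{{\mathcal K}^n}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\D}{{\rm d}}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Hug and Schneider showed that the normal cycle of a convex body in $\R^n$ is a locally H\"older continuous function of the body, with exponent $1/(2n+1)$. We give a short proof, which yields the optimal exponent $1/2$ and an explicit constant. Their estimate for support measures follows as a corollary.
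\end{abstract}

\section{Introduction}\label{sec1}

Since the work of Z\"ahle \cite{Zae86} in 1986, it has been known that the curvature measures of Federer \cite{Fed59} are all encoded in one current, the normal cycle. For a convex body $K$ in $\R^n$, this current $T_K$ integrates differential forms of degree $n-1$ over the set of pairs consisting of a boundary point of $K$ and an outer unit normal vector at that point. It depends continuously on $K$; proofs are found in Rataj and Z\"ahle \cite[Thm.~3.1]{RZ01} and in Alesker and Fu \cite[Sec.~2.1]{AF08}. For a recent qualitative continuity theorem covering far more general sets, see Cohen--Steiner and Commaret \cite{CC26}. Hug and Schneider \cite{HS13} found a modulus of continuity in the convex case, and the aim of this note is a simpler proof of their theorem.

Let $\Kn$ be the set of nonempty compact convex subsets of $\R^n$, and let $d_H$ be the Hausdorff metric. The unit ball $B^n$ has volume $\kappa_n$, its boundary $\Sn$ has area $\omega_n$, and $K_\rho:=K+\rho B^n$. The smooth $(n-1)$-forms on $\R^{2n}=\R^n\times\R^n$ make up the space $\mathcal{E}^{n-1}(\R^{2n})$. Theorem 1 of \cite{HS13} states that
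\begin{equation}\label{HS}
|T_K(\varphi)-T_L(\varphi)|\le C(M,\varphi)\,d_H(K,L)^{\frac{1}{2n+1}}
\end{equation}
whenever $K,L\in\Kn$, $\varphi\in\mathcal{E}^{n-1}(\R^{2n})$, and $M$ is a compact convex set containing $(K_1\cup L_1)\times\Sn$. Here $C(M,\varphi)$ is determined by $n$, $M$, and the sup-norm and Lipschitz constant of $\varphi|_M$. We prove the following stronger statement, where $\|\D\varphi\|_M$ is the maximum of $|\D\varphi(\xi_1,\dots,\xi_n)|$ over all points of $M$ and all vectors $\xi_j$ of length at most one.

\begin{theorem}\label{T1}
Let $K,L\in\Kn$, and suppose that $K_1\cup L_1$ lies in a ball of radius $R$. If $M\subset\R^{2n}$ is compact and convex and contains $(K\cup L)\times\Sn$, then
$$ |T_K(\varphi)-T_L(\varphi)|\le 2\omega_nR^n\,\|\D\varphi\|_M\,d_H(K,L)^{1/2} $$
for all $\varphi\in\mathcal{E}^{n-1}(\R^{2n})$. In particular, $(\ref{HS})$ holds.
\end{theorem}

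The proof in \cite{HS13} takes six lemmas. It replaces $K$ and $L$ by parallel bodies at a small distance, controls the resulting error, and projects the boundary of one parallel body onto that of the other. It must then be shown that this projection is bijective and bi-Lipschitz, that it changes normals only slightly, and, with the help of principal curvatures, that it preserves orientation. We need no map between the boundaries. Instead, both normal cycles are parametrized by \emph{one fixed sphere} surrounding the two bodies. A single elementary inequality shows that the parametrizations are $1$-Lipschitz and close to each other, and Stokes' theorem finishes the proof. The bodies are not smoothed, no curvatures occur, and $d_H(K,L)$ need not be small.

The closest earlier argument is that of Alesker and Fu \cite[Lemma 2.1.3]{AF08}. They parametrize the $n$-dimensional conic normal cycle by all of $\R^n$, using the metric projection, deduce its continuity (without a rate) from the homotopy formula, and pass to $T_K$ by slicing. The idea of combining the metric projection on a common domain with the homotopy formula is taken from there; working on a sphere makes the slicing unnecessary. Homotopy estimates for normal cycles are also used in \cite{CM06,CCLT09,HS13}. In particular, Chazal, Cohen--Steiner, Lieutier and Thibert \cite{CCLT09} obtained in this way the order $d_H^{1/2}$ for the curvature measures of parallel sets, at a fixed distance, of sets with positive $\mu$-reach. Since $T_K$ is a linear image of $T_{K_\rho}$, an estimate for a fixed distance $\rho$, such as \cite[Lemma 3.6]{HS13}, can also be made to yield the exponent $1/2$ for convex bodies. That route, however, retains the comparison of two boundaries, which is the laborious part.

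The second theorem of \cite{HS13} concerns the support measures $\Lambda_i(K,\cdot)$ and the bounded Lipschitz metric $d_{bL}$, both defined in Section \ref{sec4}. It was proved there by a separate method, relying on an integral estimate for gradients of distance functions due to Chazal, Cohen--Steiner and M\'erigot \cite{CCM10}. It now becomes a corollary of Theorem \ref{T1}.

\begin{theorem}\label{T2}
Let $K,L\in\Kn$, and suppose that $K_1\cup L_1$ lies in a ball of radius $R$. Then, with a constant $c(n)$ depending only on $n$,
$$ d_{bL}(\Lambda_i(K,\cdot),\Lambda_i(L,\cdot))\le c(n)R^n\,d_H(K,L)^{1/2},\qquad i=0,\dots,n-1. $$
\end{theorem}

For $n\ge2$, Hug and Schneider \cite[Sec.~4]{HS15} showed that Theorem \ref{T2} is false with any exponent larger than $1/2$. Our deduction of Theorem \ref{T2} preserves the exponent, hence $1/2$ is also optimal in Theorem \ref{T1}.

\section{Notation and preliminaries}\label{sec2}

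We assume $n\ge 2$; on the line one has $T_{[a,b]}(\varphi)=\varphi(b,1)-\varphi(a,-1)$, and the theorems are trivial. As in \cite{Fed69}, the scalar product is written $\bullet$, the Hausdorff measures are $\Ha^k$, and $\langle\xi,\varphi\rangle$ is the pairing of a multivector with a form.

The \emph{normal bundle} of $K\in\Kn$ is
$$ \Nor K:=\{(x,u)\in K\times\Sn: (y-x)\bullet u\le 0\ \text{ for all } y\in K\}. $$
For $z\in\R^n\setminus K$, let $p_K(z)$ be the point of $K$ nearest to $z$, and put
$$ d_K(z):=|z-p_K(z)|,\qquad u_K(z):=\frac{z-p_K(z)}{d_K(z)},\qquad F_K(z):=(p_K(z),u_K(z)). $$
Then $F_K$ maps $\R^n\setminus K$ onto $\Nor K$, and the preimage of $(x,u)\in\Nor K$ is the ray $\{x+su:s>0\}$ (see \cite[Sec.~1.2]{Sch93}).

For $\rho\in\R$, define $\psi_\rho\in\mathcal{E}^{n-1}(\R^{2n})$ at the point $(x,u)$ by
$$ \psi_\rho\big((v_1,w_1),\dots,(v_{n-1},w_{n-1})\big):=\det(v_1+\rho w_1,\dots,v_{n-1}+\rho w_{n-1},u). $$
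We use the same definition of the normal cycle as \cite[Sec.~2]{HS13}. The set $\Nor K$ is $(n-1)$-rectifiable. At $\Ha^{n-1}$-almost all of its points, the approximate tangent space is oriented by the unit simple $(n-1)$-vector $a_K$ for which
\begin{equation}\label{orient}
\langle a_K,\psi_\rho\rangle>0\qquad\text{for all }\rho>0,
\end{equation}
and for continuous $(n-1)$-forms $\varphi$ one sets
$$ T_K(\varphi):=\int_{\Nor K}\langle a_K,\varphi\rangle\,\D\Ha^{n-1}. $$

Besides the theorems of Rademacher and Stokes, we need the area formula \cite[Thm.~3.2.22]{Fed69} in the following form. Let $F$ be an injective Lipschitz map from a compact smooth $k$-dimensional submanifold $W$ of a Euclidean space, possibly with boundary, into a Euclidean space, and let $JF$ be its Jacobian. Then
$$ \int_{F(W)}g\,\D\Ha^k=\int_W(g\circ F)\,JF\,\D\Ha^k $$
for bounded measurable $g$. Moreover, for almost all $z$ with $JF(z)>0$, the image of $DF(z)$ is the approximate tangent space of $F(W)$ at $F(z)$.

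From now on, $S$ is the boundary of a ball $B$ of radius $R$ containing $K_1\cup L_1$, and $\nu$ is its outer unit normal. At $z\in S$, we denote by $(b_1,\dots,b_{n-1})$ an orthonormal tangent basis with $\det(b_1,\dots,b_{n-1},\nu(z))=1$; this orients $S$. For a Lipschitz map $F:S\to\R^{2n}$ we put, almost everywhere on $S$,
$$ \xi_F:=DF(b_1)\wedge\dots\wedge DF(b_{n-1}), $$
so that
$$ JF=|\xi_F|,\qquad \int_SF^*\varphi=\int_S\langle\xi_F,\varphi\circ F\rangle\,\D\Ha^{n-1}. $$

\section{Proof of Theorem \ref{T1}}\label{sec3}

Lemma \ref{L1} contains the only estimate from convexity that we need, and Lemma \ref{L2} writes $T_K$ as an integral over $S$. The first of these merges two familiar arguments, those for the contraction property of $p_K$ and for its dependence on $K$ (compare \cite[Sec.~1.2 and Lemma 1.8.9]{Sch93}).

\begin{lemma}\label{L1}
Let $K,L\in\Kn$ and $z,w\in\R^n$. If $s:=d_K(z)\ge1$ and $t:=d_L(w)\ge1$, then
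$$ |F_K(z)-F_L(w)|^2\le|z-w|^2+2(s+t)\,d_H(K,L). $$
\end{lemma}

\begin{proof}
Put $\delta:=d_H(K,L)$, $(x,u):=F_K(z)$ and $(y,v):=F_L(w)$. Since $y\in K+\delta B^n$ and $(x,u)\in\Nor K$, we have $(x-y)\bullet u\ge-\delta$. In the same way, $(y-x)\bullet v\ge-\delta$. Further,
$$ |su-tv|^2=(s-t)^2+st|u-v|^2\ge|u-v|^2. $$
As $z=x+su$ and $w=y+tv$, it follows that
\begin{align*}
|z-w|^2&=|x-y|^2+|su-tv|^2+2s\,(x-y)\bullet u+2t\,(y-x)\bullet v\\
&\ge|x-y|^2+|u-v|^2-2(s+t)\delta.\qedhere
\end{align*}
\end{proof}

On $S$, the functions $d_K$ and $d_L$ lie between $1$ and $2R-1\le R^2$. Applying the lemma first to two equal bodies and then to two equal points, we obtain
\begin{equation}\label{key}
\Lip(F_K|_S)\le1,\qquad \Lip(F_L|_S)\le1,\qquad \max_S|F_K-F_L|\le 2R\,d_H(K,L)^{1/2}.
\end{equation}

\begin{lemma}\label{L2}
The map $F:=F_K|_S$ is a bijection onto $\Nor K$, and $\xi_F$ is almost everywhere a positive multiple of $a_K\circ F$. For every continuous $(n-1)$-form $\varphi$,
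$$ T_K(\varphi)=\int_SF^*\varphi. $$
\end{lemma}

\begin{proof}
For $(x,u)\in\Nor K$, the ray $\{x+su:s>0\}$ starts in the interior of $B$, so it meets $S$ exactly once. Thus $F$ is bijective.

Let $F$ be differentiable at $z\in S$, and write $F(z)=(x,u)$, $s:=d_K(z)$ and $DF(b_j)=(v_j,w_j)$. Differentiating the identity ${\rm id}=p_K+d_Ku_K$ along $S$, we see that $b_j-(v_j+sw_j)$ is a multiple of $u$. Therefore
\begin{equation}\label{pos}
\langle\xi_F(z),\psi_s(x,u)\rangle=\det(b_1,\dots,b_{n-1},u)=u\bullet\nu(z)>0,
\end{equation}
where the last inequality holds because $su=z-x$ and $x$ is an interior point of $B$.

In particular, $JF>0$ almost everywhere. By the area formula, preimages of $\Ha^{n-1}$-null sets under $F$ are null sets, and $\xi_F=\pm JF\cdot(a_K\circ F)$ almost everywhere. Comparison of (\ref{pos}) with (\ref{orient}), for $\rho=s$, shows that the sign is $+$. The area formula with $g=\langle a_K,\varphi\rangle$ now gives the last assertion.
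\end{proof}

\begin{proof}[Proof of Theorem $\ref{T1}$]
Put $F:=F_K|_S$, $G:=F_L|_S$, and
$$ H(\tau,z):=(1-\tau)F(z)+\tau G(z),\qquad(\tau,z)\in[0,1]\times S. $$
We use the homotopy formula
\begin{equation}\label{stokes}
\int_SG^*\varphi-\int_SF^*\varphi=\int_{[0,1]\times S}H^*\D\varphi
\end{equation}
(compare \cite[4.1.9, 4.1.14]{Fed69}). For smooth $F$ and $G$, this is Stokes' theorem. It extends to Lipschitz maps by dominated convergence, since these are uniform limits of smooth maps whose differentials are uniformly bounded and converge almost everywhere (use a partition of unity and convolution in charts).

By Lemma \ref{L2}, applied to $K$ and to $L$, the left side of (\ref{stokes}) equals $T_L(\varphi)-T_K(\varphi)$. The integrand on the right is the value of $\D\varphi$, at the point $H(\tau,z)\in M$, on the $n$ vectors
$$ G(z)-F(z),\qquad (1-\tau)DF(b_j)+\tau DG(b_j)\quad(j=1,\dots,n-1). $$
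By (\ref{key}), the first of these has length at most $2R\,d_H(K,L)^{1/2}$, and the others have length at most one. Since $\Ha^{n-1}(S)=\omega_nR^{n-1}$, we arrive at
$$ |T_K(\varphi)-T_L(\varphi)|\le 2\omega_nR^n\,\|\D\varphi\|_M\,d_H(K,L)^{1/2}. $$

To deduce (\ref{HS}), let $M$ contain $(K_1\cup L_1)\times\Sn$. Then we can take $R=\diam M\ge1$, and $d_H(K,L)\le R$. The convex set $M$ contains $K_1\times B^n$ and so has interior points, whence $\|\D\varphi\|_M\le n\Lip(\varphi|_M)$. Thus (\ref{HS}) holds with
$$ C(M,\varphi)=2n\omega_n(\diam M)^{n+1/2}\Lip(\varphi|_M).\qedhere $$
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec4}

Put $\Sigma:=\R^n\times\Sn$. With the normalization of \cite{HS13}, the \emph{support measures} of $K$ are the finite Borel measures on $\Sigma$ determined by the local Steiner formula
\begin{equation}\label{steiner}
\int_{K_\rho\setminus K}f\circ F_K\,\D\Ha^n=\sum_{i=0}^{n-1}\rho^{n-i}\kappa_{n-i}\int_\Sigma f\,\D\Lambda_i(K,\cdot),
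\end{equation}
valid for $\rho>0$ and bounded continuous $f$ (see \cite[Chap.~4]{Sch93}). The distance $d_{bL}(\mu,\mu')$ of two finite Borel measures on $\Sigma$ is the supremum of $|\int f\,\D\mu-\int f\,\D\mu'|$ over all $f:\Sigma\to\R$ with $|f|\le1$ and $\Lip(f)\le1$.

Since $\psi_t$ is a polynomial in $t$, we can define forms $\varphi_0,\dots,\varphi_{n-1}$ by
$$ \psi_t=\sum_{i=0}^{n-1}(n-i)\kappa_{n-i}\,t^{n-1-i}\varphi_i. $$
Their coefficients are linear in $u$ and independent of $x$. The next lemma is Z\"ahle's representation \cite{Zae86}; we include a proof for completeness.

\begin{lemma}\label{L3}
If $f:\R^{2n}\to\R$ is bounded and continuous, then
$$ \int_\Sigma f\,\D\Lambda_i(K,\cdot)=T_K(f\varphi_i),\qquad i=0,\dots,n-1. $$
\end{lemma}

\begin{proof}
Let $F:=F_K|_S$. By (\ref{key}) and Lemma \ref{L2}, the map $\Phi(z,t):=p_K(z)+tu_K(z)$ is a Lipschitz bijection from $S\times(0,\rho]$ onto $K_\rho\setminus K$, and $F_K(\Phi(z,t))=F(z)$. Its Jacobian is $|\langle\xi_F,\psi_t\circ F\rangle|$, and the absolute value can be omitted by Lemma \ref{L2} and (\ref{orient}). The area formula, applied on $S\times[\varepsilon,\rho]$ with $\varepsilon\downarrow0$, and Lemma \ref{L2} give
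$$ \int_{K_\rho\setminus K}f\circ F_K\,\D\Ha^n=\int_0^\rho\int_SF^*(f\psi_t)\,\D t=\sum_{i=0}^{n-1}\rho^{n-i}\kappa_{n-i}\,T_K(f\varphi_i). $$
Now compare the coefficients with those in (\ref{steiner}).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T2}$]
Let $f:\Sigma\to\R$ satisfy $|f|\le1$ and $\Lip(f)\le1$. It has an extension to $\R^{2n}$ with the same bounds, and convolution approximates this extension uniformly while preserving the bounds. We may therefore assume that $f$ is smooth on $\R^{2n}$. On $M:=B\times B^n$, the form
$$ \D(f\varphi_i)=\D f\wedge\varphi_i+f\,\D\varphi_i $$
is bounded by a constant $c_1(n)$ depending only on $n$. By Lemma \ref{L3} and Theorem \ref{T1},
$$ \left|\int_\Sigma f\,\D\Lambda_i(K,\cdot)-\int_\Sigma f\,\D\Lambda_i(L,\cdot)\right|\le 2\omega_nc_1(n)R^n\,d_H(K,L)^{1/2}, $$
and it remains to take the supremum over $f$.
\end{proof}

\end{document}
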